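\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\Mis}{\mathsf{Mis}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\eps}{\varepsilon}

\title{Smaller and faster entropy-bounded dictionary look-up with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary look-up with $k$ mismatches, we store $d$ strings of length $m$ so as to list those within Hamming distance $k$ of a query string. For a constant-size alphabet and word size $w$, Gawrychowski, Landau, and Starikovskaya (MFCS 2018) achieved query time $\Oh(m/w+\log^k d+occ)$ with $\Oh(d\log^k d)$ words on top of two entropy-compressed copies of the dictionary. We improve this for every constant $k\ge2$, using one compressed copy. Let $L=\log d/\log\log d$. We obtain the same query time with $\Oh(dL^{k-2})$ extra words ($\Oh(d\log\log d)$ for $k=2$), and query time $\Oh(m/w+L^k+occ)$ with $\Oh(dL^{k-1})$ extra words. We also obtain the optimal query time $\Oh(m/w+occ)$ for all $m$ with polylogarithmically many extra words per string, and a faster solution with $\Oh(d)$ extra words. Finally, for strings of polylogarithmic length, we determine the whole time-space trade-off in a pointer model up to $(\log\log d)^{\Oh(1)}$ factors.
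\end{abstract}

\section{Introduction}

Searching a list of words for those that nearly match a query is one of the oldest data structure problems on strings, going back to Minsky and Papert~\cite{MP}. We study its exact version for the Hamming distance.

\medskip\noindent\textbf{Dictionary look-up with $k$ mismatches.} Preprocess a set $\D$ of $d$ strings of length $m$ so that, given a string $P$ of length $m$, one can report the ids of all strings of $\D$ that differ from $P$ in at most $k$ positions. We call these strings the \emph{answers} and denote their number by $occ$.

\medskip
The standard tool for $k>1$ is the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL}. It stores $\Oh(\log^k d)$ modified copies of each string and performs $\Oh(\log^k d)$ searches per query. Gawrychowski, Landau, and Starikovskaya~\cite{GLS} implemented it, for a constant-size alphabet and a query packed into $w$-bit words, with query time $\Oh(m/w+\log^k d+occ)$ in $2mdH_q+o(md)+\Oh(wd\log^k d)$ bits. Here $H_q$ is the $q$-th order empirical entropy of the concatenated dictionary and $q=o(\log md)$. This time is optimal if $\log^k d\le m/w$. For $k=1$, Chan and Lewenstein~\cite{CL} had obtained $\Oh(m/w+occ)$ time for all $m$, with $\Oh(wd\log^{1+\eps}d)$ as the last term of the space bound.

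Two recent works improve the errata tree for the more general problem of indexing a text of length $n$. Kociumaka and Radoszewski~\cite{KR} keep its query time $\Oh(m+\log^k n\log\log n+occ)$ and reduce the space to $\Oh(n\log^{k-1}n)$ words. For a constant-size alphabet and $k\ge2$ they reach $\Oh(n\log^{k-2+\eps+2/(k+2-(k\bmod 2))}n)$ words. They ask whether the query time can be reduced, and point out that the known lower bounds say nothing for constant $k$. Bibbens, Borevitz, and McCauley~\cite{BBM} use $\Oh(n\log^k n/\tau)$ words, for $1\le\tau\le\log^k n$, with query time roughly $m+\tau^3\log^k n+\tau^2occ$. In linear space this is $m+\log^{4k}n+occ\cdot\log^{2k}n$.

\subsection{Our contribution and techniques}

We work in the model of~\cite{CL,GLS}, with constant $k$. Let
\[L=\log d/\log\log d\qquad\text{and}\qquad \kappa=\lfloor (k+2)^2/4\rfloor .\]
Our main result (Theorem~\ref{th:main}) gives query time $\Oh(m/w+t+occ)$ in $mdH_q+o(md)+\Oh(wds)$ bits for the following pairs $(t,s)$ and every $k\ge2$.

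\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & time term $t$ & extra words per string $s$\\\hline
\cite{GLS} (with $2mdH_q$) & $\log^k d$ & $\log^k d$\\\hline
Theorem~\ref{th:main}(i) & $\log^k d$ & $L^{k-2}$ \ ($\log\log d$ if $k=2$)\\
Theorem~\ref{th:main}(ii) & $L^k$ & $L^{k-1}$\\
Theorem~\ref{th:main}(iii) & $\log^{k-1}d$ & $L^k\log\log d$\\
Theorem~\ref{th:main}(iv) & $1$ & $\log^{\kappa-1}d\,\log\log d$
\end{tabular}
\end{center}

Each of (i)--(iii) strictly improves the main theorem of~\cite{GLS}. The extra space in (i) is smaller than the space in~\cite{KR} even if $n=md$ is replaced there by $d$. Part (iv) extends the optimal query time of~\cite{CL} to all constant $k$, with no condition on $m$. It also holds for $k=1$, where it replaces their $\log^{\eps}d$ by $\log\log d$. All queries are deterministic and all bounds are worst-case.

If more time per answer is allowed, then $\Oh(d\log^k d/\tau)$ extra words give query time roughly $m/w+\log^k d+\tau^3+\tau^2occ$ (Theorem~\ref{th:linear}). For dictionaries over a constant-size alphabet, this turns the product $\tau^3\log^k$ of~\cite{BBM} into a sum, and lowers the exponent for linear space from $4k$ to $3k$.

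One would like to have time $\Oh(m/w+occ)$ within the space of the errata tree. We prove that this is impossible in a pointer model that allows random access during the search: the exponent $\kappa\ge2k$ is necessary there. More generally, for polylogarithmic $m$ and search time $t$, the optimal number of nodes per string in this model is
\[m^{k-b}+\log^{k-a}d,\qquad a=\min\Big\{k,\Big\lfloor\frac{\log t}{\log m}\Big\rfloor\Big\},\quad b=\min\Big\{k,\Big\lfloor\frac{\log t}{\log\log d}\Big\rfloor\Big\},\]
up to $(\log\log d)^{\Oh(1)}$ factors in time and space. The pointer version of (ii) is optimal up to constant factors in both parameters (Corollary~\ref{cor:tight}).

We do not use errata trees. In Section~\ref{sec:clusters} we show that one random partition of the positions into $k+1$ parts splits the dictionary into clusters of radius $\Oh(\log d)$. Inside a cluster, the dictionary string and the query can be modified independently until they meet, and a stored modification takes only $\Oh(\log m)$ bits. In Section~\ref{sec:light} we replace $\log d$ by $L$ in time and space simultaneously. Section~\ref{sec:main} derives the main theorem, Section~\ref{sec:linear} treats linear space, and Section~\ref{sec:lower} contains the lower bounds.

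The results have three limitations. They need constant $k$, whereas~\cite{GLS} allows $k$ to grow. They concern dictionaries and not general texts. Finally, the lower bounds do not apply to the unrestricted word RAM, where we leave open whether $\Oh(d)$ extra words and the query time of~\cite{GLS} can be achieved together.

\subsection{Related work}

Tsur~\cite{Tsur} reduced the search term of the errata tree to $(\log_\alpha n)^k\log\log n$ at the price of $\Oh(n(\alpha\log\alpha\log n)^k)$ space. Chan et al.~\cite{CLSTW10,CLSTW11} gave earlier trade-offs with smaller space. Cohen-Addad, Feuilloley, and Starikovskaya~\cite{CFS} proved pointer machine lower bounds for $k=\Omega(\sqrt{\log n})$. Afshani and Nielsen~\cite{AN} proved such bounds for patterns with wildcards, and the case $i=0$ of our Theorem~\ref{th:lower}(a) is an analogue of one of them. Like theirs, our proof uses Chazelle's counting of nearby pairs of nodes~\cite{Chazelle}.

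Several of our ingredients are known. Splitting the positions into $k+1$ parts is a classical filter (see~\cite{AGK}), and the analysis of a random part is that of bit sampling~\cite{IM}. Modifying both the stored strings and the query goes back to Mor and Fraenkel~\cite{MF}, and is used for short patterns in~\cite{KR}. For one error, Belazzougui~\cite{Bel} stored short corrections under perfect hashing and used fingerprints that are injective on the relevant strings. A logarithmic factor is saved by succinct encoding also in~\cite{CLSTW10,KR}. Our skip pointers are the bounded search trees of Monien~\cite{Monien}, similar to those used for enumeration in~\cite{KS}. Trie decompositions with several heavy children appear in~\cite{BGVV,Tsur}. The idea of applying Fiat--Naor function inversion~\cite{FN} to this problem is due to~\cite{BBM}, whose inversion theorem we use as a black box.

\section{Preliminaries}

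The alphabet is $\{0,\dots,\sigma-1\}$. Both $\sigma$ and $k$ are constants, on which all hidden constants may depend. We use the word RAM with $w=\Theta(\log md)$, and $P$ is given packed into $\Oh(m/w)$ words. The dictionary strings are distinct, so $m\ge\log_\sigma d$. It follows that $m=\Omega(w)$ and $w=\Oh(L\log m)$. We assume that $d$ exceeds a suitable constant, since otherwise we can compare $P$ with every string, and $o(\cdot)$ refers to $d\to\infty$. We do not optimise the construction time. For strings $S,S'$ of length $m$, let $\Mis(S,S')$ be the set of positions where they differ.

\begin{lemma}[\cite{FV}]\label{lm:fv}
The dictionary can be stored in $mdH_q+o(md)$ bits, for $q=o(\log md)$, so that any $\Oh(w)$ consecutive letters can be read in constant time.
\end{lemma}

We always store this representation, and we say that a data structure uses $x$ \emph{extra} bits if its total size is $mdH_q+o(md)+x$ bits. In particular, tables of $\Oh(m)$ bits are free. Using XOR and most significant bits~\cite{FW}, we can list the first $r$ mismatches between $P$ and a dictionary string in $\Oh(m/w+r)$ time.

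\begin{lemma}\label{lm:tools}
For a static set of $x$ keys of $\Oh(w)$ bits each, there are:
\begin{enumerate}
\item a hash table of $\Oh(xw)$ bits, with $\Oh(w)$-bit values and constant-time look-ups~\cite{FKS};
\item a minimal perfect hash function of $\Oh(x+w)$ bits, which maps the keys bijectively to $\{1,\dots,x\}$ in constant time, and any other input to an arbitrary value in this range~\cite{HT};
\item a predecessor structure of $\Oh(xw)$ bits with query time $\Oh(\log w)$~\cite{Willard}.
\end{enumerate}
Moreover, a bit vector can be stored in a linear number of bits so that its $i$-th set bit is found in constant time~\cite{RRR}.
\end{lemma}

The Karp--Rabin \emph{fingerprint}~\cite{KarpRabin} $\varphi(S)$ is the packed representation of $S$, read as an integer, modulo a prime $p$. The following standard lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lm:fp}
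For any family $\mathcal F$ of $(md)^{\Oh(1)}$ strings of length $m$, there is a prime $p$ of $\Oh(w)$ bits such that $\varphi$ is injective on $\mathcal F$. With a table of $\Oh(m)$ bits, a fingerprint can be computed in $\Oh(m/w)$ time, and updated in constant time when a known letter is replaced by another.
\end{lemma}

Call a string \emph{near} if it is within distance $2k$ of a dictionary string. There are $\Oh(dm^{2k})$ near strings. We let $\mathcal F$ consist of the near strings, the near strings masked by one of the $k+1$ masks of Lemma~\ref{lm:clusters}, and all length-$m$ concatenations of a prefix of a near string with a suffix of a dictionary string. Call a query \emph{relevant} if it has an answer. On a relevant query we will only compare fingerprints of strings in $\mathcal F$, so all comparisons are exact.

\begin{lemma}\label{lm:promise}
Suppose that an algorithm is correct on all relevant queries, and on each of them reports its first answer within $T$ steps. Then arbitrary queries can be answered in $\Oh(m/w+T)$ additional time.
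\end{lemma}
\begin{proof}
Run the algorithm until it reports a string, performs an illegal operation, or exceeds $T$ steps. If it reports a string, compare that string with $P$. If the distance is at most $k$, then $P$ is relevant and we let the algorithm finish. In all other cases $P$ is not relevant and we report nothing.
\end{proof}

Each of our algorithms reports its first answer within its time bound for $occ=1$. Hence \emph{from now on we assume that $P$ is relevant}. We also use the following simple fact.

\begin{fact}\label{fct:logm}
If $1\le s\le\log^{\Oh(1)}d$, then $dw+ds\log m=\Oh(d\log d+ds\log\log d)+o(md)$.
\end{fact}

Indeed, if $m\ge s\log^2 d$ then the left-hand side is $o(md)$, and otherwise $\log m=\Oh(\log\log d)$.

\section{Clusters and probes}\label{sec:clusters}

In this section we prove a general trade-off.

\begin{theorem}\label{th:basic}
For all integers $0\le a\le b\le k$, there is a data structure for dictionary look-up with $k$ mismatches that has query time $\Oh(m/w+m^a+\log^b d+occ)$ and uses $\Oh(dw+N\log m)$ extra bits, where $N=d(m^{k-b}+\log^{k-a}d)$.
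\end{theorem}

\subparagraph{Intuition.} Suppose that $P$ and an answer $X$ are both at distance $\Oh(\log d)$ from a known string $C$. At every mismatch between $P$ and $X$, at least one of them differs from $C$. So the mismatch can be guessed among $\Oh(\log d)$ options, either by $X$ during preprocessing or by $P$ at query time. If the wrong side has to guess it, there are $\Oh(m)$ options.

\subparagraph{Clusters.} Let $R=\lceil 3(k+1)\ln d\rceil$.

\begin{lemma}\label{lm:clusters}
There is a collection of subsets of $\D$, called clusters, each with a centre $C\in\D$, such that every dictionary string lies in $k+1$ clusters and is within distance $R$ of their centres. Using $\Oh(dw)$ extra bits, we can find in $\Oh(m/w+\log d)$ time at most $k+1$ clusters that together contain all answers. For each of them we also obtain the sorted list $\Mis(P,C)$, which has at most $R+k$ elements.
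\end{lemma}
\begin{proof}
Assign each position independently and uniformly to one of the sets $I_0,\dots,I_k$. Two strings at distance more than $R$ agree on $I_j$ with probability at most $(1-\frac1{k+1})^R\le d^{-3}$. By the union bound, we can fix a partition such that any two dictionary strings that agree on some $I_j$ are within distance $R$. For each $j$, the classes of dictionary strings that agree on $I_j$ are clusters, and we choose an arbitrary member of each as its centre.

The $j$-th mask replaces all letters outside $I_j$ by $0$. For each $j$, a hash table maps the fingerprint of each masked centre to its cluster. An answer agrees with $P$ on some $I_j$, so looking up the $k+1$ masked versions of $P$ finds a cluster containing it. For each cluster found we list the mismatches between $P$ and the centre. If there are more than $R+k$, the cluster contains no answer and we discard it.
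\end{proof}

When working in a cluster with centre $C$, we call $\supp(S)=\Mis(S,C)$ the \emph{support} of $S$. Constructions that mention supports are carried out for every cluster during preprocessing, and for each of the clusters found at query time.

\subparagraph{Entries and probes.} An \emph{entry} is a pair $(Z,X)$ with $X\in\D$ and $|\Mis(Z,X)|\le k$. Its \emph{level} is $|\Mis(Z,X)|$. A \emph{probe} is a string $Z$ within distance $k$ of $P$, specified by its differences from $P$. We say that $Z$ is \emph{between} $P$ and $X$ if $\Mis(P,Z)$ and $\Mis(Z,X)$ are disjoint. A probe $Z$ \emph{catches} an answer $X$ if it is between $P$ and $X$ and the entry $(Z,X)$ is stored.

\begin{lemma}\label{lm:table}
Any set of $N$ entries can be stored in $\Oh(dw+N\log m)$ extra bits so that the following holds. Given a list of $t$ probes in which every string occurs $\Oh(1)$ times, we can report a set of answers that includes all those caught by the probes in $\Oh(m/w+t+occ)$ time.
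\end{lemma}
\begin{proof}
We store a hash table that maps $\varphi(X)$ to the id of $X$, for $X\in\D$. Each level $j$ is treated separately. For each string $Z$ that occurs in an entry of level $j$, we form a list $E_1,\dots,E_n$ with one item per such entry $(Z,X)$. The item consists of the $j$ positions in $\Mis(Z,X)$ and the letters of $X$ there. Since $n\le(m\sigma)^k$, both an item and an index into the list take $\Oh(\log m)$ bits.

For a set $F$ of positions, let $\nxt(i,F)$ be the smallest $i'\ge i$ such that $E_{i'}$ has no position in $F$, if there is one. With item $i$ we store a \emph{skip tree}. Its root corresponds to $F=\emptyset$, and the node corresponding to $F$ stores $i'=\nxt(i,F)$. If $i'$ exists and $|F|<k$, this node has a child corresponding to $F\cup\{x\}$ for each position $x$ of $E_{i'}$. The tree has constant size.

The tree gives $\nxt(i,B)$ in constant time for any $B$ with $|B|\le k$. We descend from the root while keeping $F\subseteq B$. If $i'$ does not exist or $E_{i'}$ avoids $B$, we are done, because all items from $i$ up to but excluding $i'$ meet $F$. Otherwise $E_{i'}$ has a position $x\in B\setminus F$, so $|F|<k$, and we move to the child $F\cup\{x\}$.

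We pad the items with their trees to a common length of $\Oh(\log m)$ bits. We concatenate the lists in the order given by a minimal perfect hash function on the fingerprints $\varphi(Z)$, and mark their beginnings in a bit vector. The strings $Z$ and their fingerprints are not stored. The space is as claimed.

At query time we compute $\varphi(P)$. Consider a probe $Z$, let $B=\Mis(P,Z)$, and consider each level $j\le k-|B|$. We compute $\varphi(Z)$ and go to the list that the hash function assigns to it. Using the skip trees, we enumerate the items that avoid $B$, in constant time each. For each item we check that it changes all of its $j$ letters in $Z$, and that the resulting near string $Y$ is in $\D$. Both checks take constant time. If they succeed we report $Y$. Otherwise we abandon the list.

If $Z$ has a list at level $j$, then we scan that list and no check fails, so every answer caught by $Z$ is reported. If it has none, we may scan the list of another string. In either case, each successful check gives an answer $Y$ such that $Z$ is between $P$ and $Y$, and different items give different $Y$. At most $2^k$ strings lie between $P$ and an answer, so there are $\Oh(occ)$ successful checks in total. We suppress repeated reports with an array of $d$ bits, which we clear after the query.
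\end{proof}

\subparagraph{Analysis.} We use the following notation for an answer $X$ in one of the clusters found. Let $M=\Mis(P,X)$ and $J=M\cap\supp(P)$. Note that $M\setminus J\subseteq\supp(X)$. For $B\subseteq M$, let $Z_B$ be $P$ with the letters of $X$ copied to the positions in $B$. Then $Z_B$ is between $P$ and $X$, with $\Mis(P,Z_B)=B$ and $\Mis(Z_B,X)=M\setminus B$.

\begin{proof}[Proof of Theorem~\ref{th:basic}]
For each $X\in\D$ we store the entries $(Z,X)$ where $Z$ differs from $X$ either in at most $k-b$ arbitrary positions, or in at most $k-a$ positions of $\supp(X)$. There are $\Oh(N)$ of them. The probes are the strings that differ from $P$ either in at most $a$ arbitrary positions, or in at most $b$ positions of $\supp(P)$. There are $\Oh(m^a+\log^b d)$ of them, and each is generated in constant time. If $b=0$, the only probe is $P$, and we do not compute its clusters.

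Let $X$ be an answer. If $|J|\ge b$, choose $B\subseteq J$ of size $b$. Then $|M\setminus B|\le k-b$, so $Z_B$ catches $X$. Otherwise choose $J\subseteq B\subseteq M$ with $|B|=\max\{|J|,\min\{a,|M|\}\}$. Either $B=J$ or $|B|\le a$, so $Z_B$ is a probe. The set $M\setminus B$ lies in $\supp(X)$ and has at most $k-a$ elements, so again $Z_B$ catches $X$. The theorem follows from Lemmas~\ref{lm:clusters} and~\ref{lm:table}.
\end{proof}

\section{Reducing the number of entries and probes}\label{sec:light}

For $a=0$ and $b=k$, Theorem~\ref{th:basic} uses $\Oh(\log^k d)$ probes and $\Oh(\log^k d)$ entries per string. We now reduce both numbers to $\Oh(L^k)$.

\begin{theorem}\label{th:light}
For $k\ge2$, there is a data structure for dictionary look-up with $k$ mismatches that has query time $\Oh(m/w+L^k+occ)$ and uses $\Oh(dL^k\log m)$ extra bits. For $m\ge\log^k d$, this number of bits is $o(md)$.
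\end{theorem}

Fix a cluster with centre $C$. The \emph{marks} of a string $S$ are the pairs $(x,S[x])$ for $x\in\supp(S)$. The \emph{sketch} $\sk(S)$ is the sequence of its marks from left to right, and it determines $S$. For a mark $e=(x,c)$, we write $S+e$ for $S$ with the letter $c$ at position $x$, and $S-e$ for $S$ with the letter $C[x]$ there. We store the sketches of the dictionary strings as arrays, in $\Oh(d\log d\log m)$ bits over all clusters.

We start with the \emph{basic} entries and probes. These change at most $k-1$ positions of $\supp(X)$ and of $\supp(P)$, respectively. There are $\Oh(\log^{k-1}d)=\Oh(L^k)$ basic probes, and as many basic entries per string. Call an answer $X$ \emph{outer} if $\sk(P)$ is $\sk(X)$ with $k$ marks deleted, and \emph{inner} if $\sk(X)$ is $\sk(P)$ with $k$ marks deleted.

\begin{fact}\label{fct:basic}
For $k\ge2$, the basic entries and probes catch every answer in the cluster that is neither outer nor inner.
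\end{fact}
\begin{proof}
If $|M|<k$, then $Z_J$ catches $X$. Otherwise let $B_0=M\setminus\supp(X)\subseteq J$. As $X$ is not outer, $J\ne\emptyset$. As $X$ is not inner, $|B_0|\le k-1$. So there is $B$ with $B_0\subseteq B\subseteq J$ and $1\le|B|\le k-1$, and $Z_B$ catches $X$.
\end{proof}

Consider the trie of a set of $d^{\Oh(1)}$ sketches, with each edge labelled by one mark. The \emph{weight} of a node is the number of sketches that have its label as a prefix. Let $\gamma=\sqrt{\log d}$. An edge is \emph{heavy} if the weight of its lower end is at least $1/\gamma$ times the weight of its upper end, and \emph{light} otherwise. The next fact is immediate.

\begin{fact}\label{fct:heavy}
Every node has at most $\gamma$ heavy outgoing edges, and every path from the root has $\Oh(\log d/\log\gamma)=\Oh(L)$ light edges.
\end{fact}

All sketches in our tries will be sketches of dictionary strings with at most $k$ marks deleted. Such a sketch is described in $\Oh(w)$ bits, and any of its marks can be read in constant time. We store the tries in compact form, in $\Oh(w)$ bits per sketch. The explicit nodes are the root, the branching nodes, and the ends of sketches. Each of them has a hash table of its outgoing edges and a list of the heavy ones. The only edge leaving an implicit node is heavy. Thus we can follow a mark in constant time, and list the heavy edges at a node in $\Oh(\gamma)$ time.

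\subsection{Outer answers}

We state the lemma with a parameter $h$, because we need it again in Section~\ref{sec:main}.

\begin{lemma}\label{lm:outer}
Let $1\le h\le k$. There are a set of $\Oh(dL^h)$ entries and a structure of $\Oh(wdL^{h-1}+d\log d\log m)$ bits with the following property. Given a cluster and a sketch $\sk(S)$ of length $\Oh(\log d)$, the structure lists in $\Oh(\log^{3/2}d)$ time some marks at positions outside $\supp(S)$, each $\Oh(1)$ times. We call them the candidates of $S$. Suppose that $X$ is in the cluster, that $\sk(S)$ is $\sk(X)$ with at least $h$ marks deleted, and that $e_1,\dots,e_h$ are the first $h$ of these marks. Then either some $e_i$ is a candidate of $S$, or $(X-e_1-\dots-e_h,\,X)$ is one of the entries.
\end{lemma}
\begin{proof}
For $X$ in the cluster, let $\mathcal S_0(X)=\{\sk(X)\}$. Given the sets $\mathcal S_i(X)$, let $T_i$ be the trie of their union over the cluster. Let $\mathcal S_{i+1}(X)$ consist of all sketches obtained from a sketch in $\mathcal S_i(X)$ by deleting one mark that labels a light edge on its path in $T_i$. Each $T_i$ contains at most $dR^i$ sketches, so Fact~\ref{fct:heavy} applies and $|\mathcal S_i(X)|=\Oh(L^i)$. The entries are the pairs $(Z,X)$ with $\sk(Z)\in\mathcal S_h(X)$. We store $T_0,\dots,T_{h-1}$.

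A mark $(x,c)$ with $x\notin\supp(S)$ is a candidate if, for some $i<h$, the marks of $S$ to the left of $x$ spell a node of $T_i$ that has a heavy outgoing edge labelled $(x,c)$. To list the candidates, we follow $\sk(S)$ in each $T_i$ as far as possible. At each node we take the heavy edges whose position precedes that of the next mark of $S$, or all heavy edges if there is no next mark. This takes $\Oh(\gamma\log d)$ time and produces each candidate at most once per trie.

Suppose that none of $e_1,\dots,e_h$ is a candidate, and let $X_i=X-e_1-\dots-e_i$. We show by induction that $\sk(X_i)\in\mathcal S_i(X)$, which is clear for $i=0$. Let $i<h$. To the left of $e_{i+1}$, the strings $X_i$ and $S$ have the same marks. These marks spell a node of $T_i$, which the path of $\sk(X_i)$ leaves by the edge $e_{i+1}$. This edge is light, because $e_{i+1}$ is not a candidate. Hence $\sk(X_{i+1})\in\mathcal S_{i+1}(X)$.
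\end{proof}

\subsection{Inner answers}

\begin{lemma}\label{lm:inner}
Let $k\ge2$. With $\Oh(dL^2)$ further entries and a structure of $\Oh(wdL+d\log d\log m)$ bits, we can generate in $\Oh(L^k)$ time distinct probes that, together with the basic entries and probes, catch all inner answers in a given cluster.
\end{lemma}
\begin{proof}
Let $T$ be the trie of the sketches of the strings in the cluster. For each $X$ in the cluster, each node on the path of $\sk(X)$ including both ends, and each heavy edge $e$ leaving this node, we store the entry $(X+e,X)$. This gives $\Oh(R\gamma)=\Oh(L^2)$ entries per string.

For a string $S$, follow $\sk(S)$ in $T$ as far as possible. Call a mark of $S$ \emph{critical} if it labels a light edge of this walk, or if it is the first mark that cannot be followed. There are $\Oh(L)$ critical marks. The probes are obtained from $P$ in $k$ rounds. Each round deletes a critical mark of the current string that lies to the right of all marks deleted before. This gives $\Oh(L^k)$ distinct probes.

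Let $X$ be an inner answer, let $e_1,\dots,e_k$ be the marks of $P$ missing from $X$ from left to right, and let $P_i=P-e_1-\dots-e_i$. To the left of $e_i$, the strings $P_{i-1}$ and $X$ have the same marks, which spell a node on the path of $\sk(X)$. Suppose that for some $i$ this node has a heavy edge labelled $e_i$. Then $(X+e_i,X)$ is stored. The string $X+e_i$ is $P$ with $k-1$ marks deleted, so it is a basic probe and it catches $X$. Otherwise each $e_i$ is critical in $P_{i-1}$. Then $P_k=X$ is a probe, and $(X,X)$ is a basic entry.

It remains to list the critical marks of each of the $\Oh(L^{k-1})$ intermediate strings $S$ in $\Oh(L)$ time. Let $g=\lceil\log\log d\rceil$. We put into a hash table all explicit and implicit nodes of $T$ whose depth is a multiple of $g$. The key of a node is the fingerprint of the string whose sketch is the label of the node. Over all clusters, this takes $\Oh(dR/g)=\Oh(dL)$ words.

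At query time we first compute, in $\Oh(R)$ time, the fingerprints corresponding to all prefixes of $\sk(P)$, starting from the stored value $\varphi(C)$. Since $S$ is $P$ with fewer than $k$ marks deleted, the fingerprint corresponding to any prefix of $\sk(S)$ is then available in constant time. All these strings are in $\mathcal F$. We test the prefixes of lengths $g,2g,\dots$ until one is absent, and then take at most $g$ single steps. This finds the end of the walk in $\Oh(L)$ time. Each edge of the compact trie stores a pointer to the closest light edge above it, so the light edges of the walk can be listed in $\Oh(L)$ time as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:light}]
We use the basic entries and probes, those of Lemma~\ref{lm:inner}, the entries of Lemma~\ref{lm:outer} for $h=k$, and the probes $P+e$ for all candidates $e$ of $P$. Let $X$ be an outer answer. If one of its $k$ additional marks $e$ is a candidate, then $P+e$ catches $X$ through a basic entry. Otherwise $(P,X)$ is stored and $P$ catches $X$. All other answers are caught by Fact~\ref{fct:basic} and Lemma~\ref{lm:inner}.

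There are $\Oh(dL^k)$ entries, and the probes are generated in $\Oh(m/w+L^k)$ time. As $w=\Oh(L\log m)$ and $k\ge2$, Lemma~\ref{lm:table} and the auxiliary structures take $\Oh(dL^k\log m)$ bits. Finally, if $m\ge\log^k d$, then $L^k(\log m)/m\le k/(\log\log d)^{k-1}=o(1)$.
\end{proof}

\section{Combining the data structures}\label{sec:main}

\begin{theorem}\label{th:main}
Let the alphabet size and $k\ge2$ be constant, and let $w=\Theta(\log md)$ and $q=o(\log md)$. For a dictionary of $d$ strings of length $m$, there is a data structure for dictionary look-up with $k$ mismatches that occupies $mdH_q+o(md)+\Oh(wds)$ bits and has query time $\Oh(m/w+t+occ)$, for each of the following choices:
\begin{enumerate}
\item[(i)] $t=\log^k d$, with $s=L^{k-2}$ if $k\ge3$ and $s=\log\log d$ if $k=2$;
\item[(ii)] $t=L^k$ and $s=L^{k-1}$;
\item[(iii)] $t=\log^{k-1}d$ and $s=L^k\log\log d$;
\item[(iv)] $t=1$ and $s=\log^{\kappa-1}d\,\log\log d$, where $\kappa=\lfloor(k+2)^2/4\rfloor$.
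\end{enumerate}
Part (iv) holds also for $k=1$.
\end{theorem}

\begin{proof}
\textbf{Part (i).} If $m\ge\log^k d$, we use Theorem~\ref{th:light}. Assume that $m<\log^k d$. Then an entry costs $\Oh(\log\log d)=\Oh(w/L)$ bits, and we can afford to probe all strings at distance one from $P$. For $k=2$ we use Theorem~\ref{th:basic} with $a=1$ and $b=2$.

For $k\ge3$, we store the entries that change at most $k-2$ positions of $\supp(X)$, and those of Lemma~\ref{lm:outer} for $h=k-1$. These are $\Oh(dL^{k-1})$ entries, and the total extra space is $\Oh(wdL^{k-2})$ bits. The probes are:
\begin{enumerate}
\item the strings within distance one of $P$;
\item the strings that differ from $P$ in at most $k$ positions of $\supp(P)$;
\item the strings $P'+e$, where $P'$ is obtained from $P$ by changing one position of $\supp(P)$ or by adding one candidate of $P$, and $e$ is a candidate of $P'$ at another position.
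\end{enumerate}
There are $\Oh(\log^{3/2}d)$ strings $P'$, so the third group is generated in $\Oh(\log^3 d)$ time. A string in this group is at distance two from $P$, and therefore it is generated $\Oh(1)$ times. The query time is as claimed.

Let $X$ be an answer. If $|M\setminus J|\le k-2$, then $Z_J$ catches it. If $J=\emptyset$ and $|M|=k-1$, then $Z_B$ catches it for any one-element set $B\subseteq M$. Two cases remain, both with $|M|=k$. If $|J|=1$, let $P'=Z_J$. If $J=\emptyset$, apply Lemma~\ref{lm:outer} to $P$. If it gives the entry $(X-e_1-\dots-e_{k-1},X)$, then a probe of the first group catches $X$. Otherwise some $e_i$ is a candidate of $P$, and we let $P'=P+e_i$.

In both cases $P'$ is a probe between $P$ and $X$, and $\sk(P')$ is $\sk(X)$ with $k-1$ marks deleted. Apply Lemma~\ref{lm:outer} to $P'$. Either $(P',X)$ is stored, or one of these marks $e$ is a candidate of $P'$. In the latter case $P'+e$ is in the third group and differs from $X$ in $k-2$ positions of $\supp(X)$. So $X$ is caught.

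\textbf{Part (ii).} This is Theorem~\ref{th:light} with Fact~\ref{fct:logm}, since $L^k\log\log d=L^{k-1}\log d$.

\textbf{Part (iii).} If $m/w\ge L^k$, we use (ii). Otherwise $m=\Oh(L^k\log d)$, and we use Theorem~\ref{th:basic} with $a=0$ and $b=k-1$. Here $N=\Oh(dL^k\log d)$ and $\log m=\Oh(\log\log d)$.

\textbf{Part (iv).} Use Theorem~\ref{th:basic} with $a=0$ and the largest $b\le k$ such that $\log^b d\le\max\{1,m/w\}$. The query time is $\Oh(m/w+occ)$. If $b<k$, then $m<w\log^{b+1}d$, so $m=\Oh(\log^{b+2}d)$. As $(b+2)(k-b)\le\kappa$ and $k\le\kappa$, we have $N=\Oh(d\log^\kappa d)$ for every $b$. Fact~\ref{fct:logm} completes the proof.
\end{proof}

\section{Linear extra space}\label{sec:linear}

In this section $\tOh$ hides $(\log\log d)^{\Oh(1)}$ factors.

\begin{theorem}\label{th:linear}
For $k\ge2$ and $1\le\tau\le\log^k d$, there is a data structure for dictionary look-up with $k$ mismatches that uses $\Oh(wd\log^k d/\tau)$ extra bits and has query time $\Oh(m/w)+\tOh(\log^k d+\tau^3+\tau^2occ)$. In particular, $\Oh(d)$ extra words give query time $\Oh(m/w)+\tOh(\log^{3k}d+occ\cdot\log^{2k}d)$.
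\end{theorem}

We need the following result on function inversion.

\begin{lemma}[{\cite[Theorem 5]{BBM}}]\label{lm:bbm}
Let $g:\{1,\dots,N\}\to\{1,\dots,N-1\}$ be computable in time $E$, and suppose that every value has at most $\tau$ preimages. There is a structure of $\Oh(N/\tau)$ words that returns all preimages of a given value in $\Oh(\tau^3(E+\log\tau)\log^4\tau)$ time.
\end{lemma}

The bound on the number of preimages can be removed by cutting the sorted domain into chunks, as we show in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lm:invert}
Let $w=\Oh(\log d)$, $d\le N\le d^{\Oh(1)}$, and $2\le\tau\le\log^{\Oh(1)}d$. Let $f$ map $\{1,\dots,N\}$ to $\Oh(w)$-bit integers in constant time. There is a structure of $\Oh(N/\tau)$ words that lists $f^{-1}(y)$ in $\tOh(\tau^3+\tau^2|f^{-1}(y)|)$ time. The first element, if any, is found in $\tOh(\tau^3)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
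If $m\ge\log^k d$, we use Theorem~\ref{th:light}. If $m\le\log d\,(\log\log d)^2$, we use Theorem~\ref{th:basic} with $a=b=k$. In the remaining range $w=\Oh(\log d)$, and the sketches of the dictionary strings take $\Oh(d\log d\log\log d)=o(md)$ bits. We store them, as well as $\varphi(X)$ for all $X\in\D$.

We use the entries and probes that change at most $k$ positions of $\supp(X)$ and of $\supp(P)$, respectively. An answer $X$ is caught by $Z_J$ through an entry of level $j\le k-|J|$. So the entries of level $j$ need to be searched only for the $\Oh(\log^{k-j}d)$ probes within distance $k-j$ of $P$. Let $\tau_j=\tau/\log^{k-j}d$. If $\tau_j<2$, then level $j$ has $\Oh(d\log^j d)=\Oh(d\log^k d/\tau)$ entries, and we store it by Lemma~\ref{lm:table}.

Otherwise, we describe an entry $(Z,X)$ of level $j$ by a tuple. It consists of the id of $X$, one of its $k+1$ clusters, $j$ increasing indices into $\sk(X)$, and the $j$ new letters. We number such tuples in mixed radix by $N_j=\Theta(d\log^j d)$ integers. Let $f_j$ map a valid tuple to $\varphi(Z)$, and any other number to $p$, which is not a fingerprint. This function is computable in constant time. We apply Lemma~\ref{lm:invert} with parameter $\tau_j$, which takes $\Oh(N_j/\tau_j)=\Oh(d\log^k d/\tau)$ words.

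For each probe $Z$ within distance $k-j$ of $P$, we list $f_j^{-1}(\varphi(Z))$. Every tuple found describes an answer, by the triangle inequality, and each answer is found at most $k+1$ times per probe. Level $j$ therefore takes $\tOh(\log^{k-j}d\cdot(\tau_j^3+\tau_j^2occ))=\tOh(\tau^3+\tau^2occ)$ time.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{definition}
A \emph{pointer structure} for $\D$ is a directed graph of out-degree at most two, in which each node carries at most one string id. A query visits nodes one at a time, either by following an edge from a visited node or by \emph{jumping} to an arbitrary node. For every answer, it must visit a node that carries its id. All other computation and memory are free. Fix an integer constant $c\ge1$. The structure has \emph{overhead} $t$ if every query makes at most $t$ jumps and visits at most $t+c\cdot occ$ nodes.
\end{definition}

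A pointer machine in the sense of Chazelle~\cite{Chazelle} with query time $t+c\cdot occ$ is the special case with one jump, to a fixed root. Further jumps model hashing and array accesses during the search.

Lemma~\ref{lm:table} gives a pointer structure with $\Oh(N)$ nodes and overhead $\Oh(t)$, for a suitable $c$. We add the id of $X$ to each item, replace list indices by edges, and jump to the beginning of each list that we scan. The word RAM version is smaller, because it spends $\Oh(\log m)$ bits per item rather than a word.

\begin{theorem}\label{th:lower}
For all constants $k,c\ge1$ there is $\eps>0$ with the following property. Let $\eps^{-1}\log d\le m\le d^{\eps}$, let $\ell=\log d/\log m$, and let $0\le i<k$ be an integer. For each of the following statements there is a dictionary of $d$ binary strings of length $m$ for which it holds.
\begin{enumerate}
\item[(a)] Every pointer structure with overhead $\eps m^{i+1}$ has at least $\eps d\,\ell^{k-i}$ nodes.
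\item[(b)] Every pointer structure with overhead $\eps\ell^{i+1}$ has at least $\eps d\,m^{k-i}$ nodes.
\end{enumerate}
\end{theorem}

Both parts come from one construction. Let $u,v\ge k$, and let $\mathcal A$ be a family of $u$-element subsets of $\{1,\dots,u+v\}$. For a subset $Q$ of size $u+k$, let $n_Q$ be the number of sets $X\in\mathcal A$ contained in $Q$. Call such an $X$ \emph{crowded} in $Q$ if $Q$ contains another $Y\in\mathcal A$ with $|X\setminus Y|<k-i$. Let $z_Q$ be the number of sets crowded in $Q$.

\begin{lemma}\label{lm:family}
Let $t=u^{i+1}/(2^{k+8}k!)$. There is a nonempty family $\mathcal A$ such that
\[\sum_Q\Big(\frac{n_Q}{2}-2z_Q-2t\Big)\ \ge\ \frac15\,|\mathcal A|\binom vk .\]
\end{lemma}
\begin{proof}
Include each $u$-element set independently with probability $\rho=2^{-k-4}u^{-(k-i-1)}$. For $X\subset Q$, the number of $u$-element sets $Y\subset Q$ with $1\le|X\setminus Y|<k-i$ is
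\[\sum_{j=1}^{k-i-1}\binom uj\binom kj\le 2^k u^{k-i-1}.\]
Hence $\mathbb E[z_Q]\le\mathbb E[n_Q]/16$. Also $\mathbb E[n_Q]=\rho\binom{u+k}{k}\ge\rho u^k/k!=16t$. So each summand has expectation at least $\mathbb E[n_Q]/4$. Since $\sum_Q n_Q=|\mathcal A|\binom vk$, the left-hand side exceeds the right-hand side in expectation, and therefore for some family. That family is nonempty, because for the empty family the left-hand side is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For (a) take $u=\lfloor m/4\rfloor$ and $v=\lfloor\ell/2\rfloor$. For (b) swap these values. If $\eps$ is small enough, then $u,v\ge k$ and $u+v\le m/2$, and the overhead is at most the value $t$ of Lemma~\ref{lm:family}. The family $\mathcal A$ of that lemma has at most $m^{\ell/2}=\sqrt d$ members. We identify sets with their characteristic vectors. Then $X\in\mathcal A$ is within distance $k$ of a set $Q$ of size $u+k$ if and only if $X\subset Q$.

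By repeating each bit of a binary counter $k+1$ times, we obtain $d$ \emph{tags} of length at most $m/2$ at pairwise distance more than $k$. The dictionary consists of $\lfloor d/|\mathcal A|\rfloor$ copies of $\mathcal A$, each with its own tag appended, and is completed to $d$ strings by strings with unused tags. We pad all strings with zeros to length $m$. The copies contain at least $d/2$ strings. The queries are the sets $Q$ with the tag of a copy appended, so the answers to a query lie in its own copy.

Consider a pointer structure with $S$ nodes and overhead $t$. Call a pair of nodes \emph{close} if both can be reached from a common node by paths of length at most $4c$. There are at most $2^{8c+2}S$ close pairs.

Fix a query $Q$. The visited nodes, each attached to the node from which it was first reached, form a forest with at most $t$ trees and at most $t+cn_Q$ nodes. Select one visited node for each answer, and list the selected nodes of each tree in preorder. This gives at least $n_Q-t$ consecutive pairs. Their distances in the forest sum to at most $2(t+cn_Q)$, so at most $(t+n_Q)/2$ of these distances exceed $4c$. Thus at least $n_Q/2-2t$ of the pairs are close. Each answer is in at most two pairs. Discarding the pairs with a crowded answer leaves at least $n_Q/2-2z_Q-2t$ close pairs, and the ids in each of them belong to sets $X,Y$ with $j=|X\setminus Y|\ge k-i$.

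Two such sets lie together in $\binom{v-j}{k-j}\le v^i$ sets $Q$. So each close pair is counted for at most $v^i$ queries. Summing over all queries of all copies gives
\[2^{8c+2}\,S\,v^i\ \ge\ \frac d{10}\binom vk .\]
Hence $S=\Omega(dv^{k-i})$, with a constant that depends only on $k$ and $c$.
\end{proof}

\begin{corollary}\label{cor:tight}
The following worst-case bounds hold for pointer structures, where $\eps$ is as in Theorem~\ref{th:lower} and $d$ is large enough.
\begin{enumerate}
\item Let $\eps^{-1}\log d\le m\le\log^{\Oh(1)}d$ and $t\ge1$. Let $a,b\le k$ be the largest integers with $m^a\le t$ and $\log^b d\le t$. Overhead $\Oh(t)$ is achievable with $\Oh(d(m^{k-b}+\log^{k-a}d))$ nodes, whereas overhead $\lceil t/(\log\log d)^{k+1}\rceil$ requires $\Omega(d(m^{k-b}+L^{k-a}))$ nodes.
\item For $k\ge2$, overhead $\Oh(L^k)$ is achievable with $\Oh(dL^k)$ nodes. Overhead $\Oh(m/w)+\log^{\Oh(1)}d$ requires $\Omega(dL^k)$ nodes for some polylogarithmic $m$. Overhead $\Oh(m/w)+o(L^k)$ requires $\omega(dL^k)$ nodes for some polylogarithmic $m$.
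\item Overhead $\Oh(m/w)$ is achievable with $\Oh(d\log^\kappa d)$ nodes, and requires $d\log^\kappa d/(\log\log d)^{\Oh(1)}$ nodes for some polylogarithmic $m$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds are the numbers of probes and entries in Theorems~\ref{th:basic}, \ref{th:light}, and~\ref{th:main}(iv). For the lower bounds, note that $\ell=\Theta(L)$ and $w=\Theta(\log d)$ when $m$ is polylogarithmic.

For the first item, apply Theorem~\ref{th:lower}(a) with $i=a$ if $a<k$, and Theorem~\ref{th:lower}(b) with $i=b$ if $b<k$. If $a=k$ or $b=k$, the corresponding bound is the trivial $\Omega(d)$.

For the second item, first take $m$ to be a large enough power of $\log d$. The overhead is then $o(m)$, and (a) with $i=0$ applies. Next take $m=\lceil L^k\sqrt{\log d}\,\rceil$. The overhead is then $o(L^k)$, and (b) with $i=k-1$ gives $\Omega(dm)=\omega(dL^k)$ nodes.

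For the third item, take $i=\lceil k/2\rceil-1$ and $m=\lfloor\delta L^{i+1}\log d\rfloor$. For a small enough constant $\delta>0$ the overhead is at most $\eps\ell^{i+1}$, so (b) gives $\Omega(dm^{k-i})$ nodes. It remains to note that $(i+2)(k-i)=\kappa$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AN} P.~Afshani and J.~S. Nielsen. Data structure lower bounds for document indexing problems. In \emph{Proc. ICALP}, 2016. arXiv:1604.06264.

\bibitem{AGK} A.~Arasu, V.~Ganti, and R.~Kaushik. Efficient exact set-similarity joins. In \emph{Proc. VLDB}, 2006.

\bibitem{Bel} D.~Belazzougui. Faster and space-optimal edit distance ``1'' dictionary. In \emph{Proc. CPM}, pages 154--167, 2009.

\bibitem{BBM} J.~Bibbens, L.~Borevitz, and S.~McCauley. Space-efficient text indexing with mismatches using function inversion. arXiv:2604.01307, 2026.

\bibitem{BGVV} P.~Bille, I.~L. G{\o}rtz, H.~W. Vildh{\o}j, and S.~Vind. String indexing for patterns with wildcards. \emph{Theory Comput. Syst.}, 55(1):41--60, 2014.

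\bibitem{CLSTW10} H.-L. Chan, T.~W. Lam, W.-K. Sung, S.-L. Tam, and S.-S. Wong. Compressed indexes for approximate string matching. \emph{Algorithmica}, 58:263--281, 2010.

\bibitem{CLSTW11} H.-L. Chan, T.~W. Lam, W.-K. Sung, S.-L. Tam, and S.-S. Wong. A linear size index for approximate pattern matching. \emph{J. Discrete Algorithms}, 9(4):358--364, 2011.

\bibitem{CL} T.~Chan and M.~Lewenstein. Fast string dictionary lookup with one error. In \emph{Proc. CPM}, pages 114--123, 2015.

\bibitem{Chazelle} B.~Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. \emph{J. ACM}, 37(2):200--212, 1990.

\bibitem{CFS} V.~Cohen-Addad, L.~Feuilloley, and T.~Starikovskaya. Lower bounds for text indexing with mismatches and differences. In \emph{Proc. SODA}, 2019. arXiv:1812.09120.

\bibitem{CGL} R.~Cole, L.-A. Gottlieb, and M.~Lewenstein. Dictionary matching and indexing with errors and don't cares. In \emph{Proc. STOC}, pages 91--100, 2004.

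\bibitem{FV} P.~Ferragina and R.~Venturini. A simple storage scheme for strings achieving entropy bounds. \emph{Theor. Comput. Sci.}, 372(1):115--121, 2007.

\bibitem{FN} A.~Fiat and M.~Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 29(3):790--803, 2000.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{FW} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{GLS} P.~Gawrychowski, G.~M. Landau, and T.~Starikovskaya. Fast entropy-bounded string dictionary look-up with mismatches. In \emph{Proc. MFCS}, pages 66:1--66:15, 2018. arXiv:1806.09646.

\bibitem{HT} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in nearly minimal space. In \emph{Proc. STACS}, pages 317--326, 2001.

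\bibitem{IM} P.~Indyk and R.~Motwani. Approximate nearest neighbors: Towards removing the curse of dimensionality. In \emph{Proc. STOC}, pages 604--613, 1998.

\bibitem{KarpRabin} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.

\bibitem{KS} W.~Kazana and L.~Segoufin. Enumeration of first-order queries on classes of structures with bounded expansion. In \emph{Proc. PODS}, 2013.

\bibitem{KR} T.~Kociumaka and J.~Radoszewski. Space-efficient $k$-mismatch text indexes. In \emph{Proc. SODA}, 2026. arXiv:2510.26264.

\bibitem{MP} M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem{Monien} B.~Monien. How to find long paths efficiently. \emph{Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{MF} M.~Mor and A.~S. Fraenkel. A hash code method for detecting and correcting spelling errors. \emph{Commun. ACM}, 25(12):935--938, 1982.

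\bibitem{RRR} R.~Raman, V.~Raman, and S.~R. Satti. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. \emph{ACM Trans. Algorithms}, 3(4), 2007.

\bibitem{Tsur} D.~Tsur. Fast index for approximate string matching. \emph{J. Discrete Algorithms}, 8(4):339--345, 2010.

\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inf. Process. Lett.}, 17(2):81--84, 1983.

\end{thebibliography}

\appendix
\section{Missing proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lm:fp}]
The difference of the integers representing two distinct strings is nonzero and has $\Oh(m)$ bits, so it has $\Oh(m)$ prime divisors. Hence $\varphi$ fails to be injective on $\mathcal F$ for only $\Oh(m|\mathcal F|^2)=(md)^{\Oh(1)}$ primes, and some prime of $\Oh(w)$ bits is not among them. We compute $\varphi$ word by word using Horner's rule. Replacing a letter adds $\Delta\cdot2^{jw+r}$ to the integer, where $\Delta$ is the difference of the letters, $j=\Oh(m/w)$, and $0\le r<w$. A table of the values $2^{jw}\bmod p$ takes $\Oh(m)$ bits and allows us to perform this update in constant time.
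\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:invert}]
We may assume that $\tau$ is an integer. Sort the domain by the pairs $(f(x),x)$ and cut it into consecutive chunks of $\tau$ elements, the last one possibly shorter. Store the first pair of each chunk in a predecessor structure, in $\Oh(N/\tau)$ words. The number $g(x)$ of the chunk containing $x$ is then computable in $\Oh(\log w)=\Oh(\log\log d)$ time, and we apply Lemma~\ref{lm:bbm} to $g$.

The elements of $f^{-1}(y)$ are consecutive in the sorted order. Predecessor queries for $(y,1)$ and $(y,N)$ give a range of at most $2+|f^{-1}(y)|/\tau$ chunks that contains all of them. We recover these chunks from left to right, in $\tOh(\tau^3)$ time each, and keep the elements $x$ with $f(x)=y$. If there is such an element, one is found in the first two chunks.
\end{proof}

\end{document}
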